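\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\rnp}{\mathbb R^n_+}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{OP}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
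\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\sn}{\mathsf n}

\title{Optimal $L_p$--$L_q$-regularity for fractional heat equations\\ with general local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a strongly elliptic, even pseudodifferential operator of order $2a$, $0<a<1$, with continuous coefficients, and let $d$ be a defining function of a bounded $C^{1+\tau}$-domain, $\tau>2a$. We show that division by $d^{a-1}$ turns the heat equation for $P$ into a parabolic boundary problem with the same optimal $L_p$--$L_q$-theory as a differential equation. For the local Dirichlet condition we determine the exact space of boundary data, which Abels and Grubb left open. For first-order conditions (Neumann, Robin, oblique), which are meaningful when $a>\frac12$, maximal regularity holds if and only if an explicit Lopatinskii--Shapiro condition is satisfied. The condition holds for symmetric stable generators with a real transversal field, but it can fail for the Neumann problem with a real positive symbol. As an application we prove short-time existence and uniqueness for the parabolic nonlocal Bernoulli free boundary problem.
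\end{abstract}

\noindent{\bf Key words:} Fractional Laplacian; local boundary conditions; transmission spaces; maximal regularity; Lopatinskii--Shapiro condition; nonlocal free boundary problem.\\
{\bf MSC (2020):} Primary: 35S16, 35R11. Secondary: 35B65, 35R35, 46E35, 47G30.

\section{Introduction}

Let $P$ be an operator of fractional order $2a\in(0,2)$, such as $(-\Delta)^a$. Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain with a defining function $d\sim\dist(\cdot,\partial\Omega)$. We study the problem
\begin{equation}\label{1.1}
\begin{aligned}
\partial_tu+Pu&=f&&\text{on }\Omega\times I,\quad I=(0,T),\\
u&=0&&\text{on }(\rn\setminus\Omega)\times I,\\
B(u/d^{a-1})&=g&&\text{on }\partial\Omega\times I,\\
u|_{t=0}&=u_0.
\end{aligned}
\end{equation}
Here $B$ is either the trace $\gamma_0$ or a first-order operator
\begin{equation}\label{1.2}
BU=\gamma_0(b\cdot\nabla U+b_0U),\qquad b,b_0\in C^1(\ol I\times\partial\Omega)\text{ complex-valued}.
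\end{equation}
The principal part of $P$ can be written with a symbol $\fp(t,x,\xi)$ or with a singular kernel, and we use both forms. Both may be complex, so no maximum principle is available.

The factor $d^{a-1}$ is dictated by $P$. For smooth data, stationary solutions have the form $d^{a-1}(U_0+U_1d+\dots)$, and $U_0$, $U_1$ play the roles of Dirichlet and Neumann values \cite{G15,G14,Ab15}. The usual exterior Dirichlet problem is the case $U_0=0$. Conditions involving $U_1$ arise when nonlocal free boundary problems are linearized \cite{RW,BRW}.

For differential operators it is known exactly which boundary conditions give maximal regularity, and exactly which data they admit \cite{AV64,DHP07,L20}. Both facts are needed for nonlinear boundary conditions and free boundaries. In the fractional case, Abels and Grubb \cite{AG} proved maximal regularity for $B=\gamma_0$, $g=0$, and $x$-dependent symbols that are real at the boundary. They also treated data $g\neq0$ having a full time derivative. They noted that this hypothesis is not optimal and left the description of the trace space open. We know of no maximal regularity result for the conditions \eqref{1.2}.

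We prove the corresponding complete theory for \eqref{1.1}. The main observation is that the operator
\[
\cP=d^{1-a}r^+Pe^+d^{a-1},
\]
which acts on $U=u/d^{a-1}$, has an \emph{ordinary} Sobolev space of order $2a$ as its natural domain. Here $r^+$ is restriction to $\Omega$ and $e^+$ is extension by zero. In the normal variable, $\cP$ differs from a one-sided fractional derivative by an invertible Mellin multiplier. Derivatives in the tangential variables and in time are controlled by a Wiener--Hopf factorization whose factors are Marcinkiewicz multipliers. The same factorization gives the parabolic Dirichlet-to-Neumann symbol.

Throughout the paper we fix
\[
1<p,q<\infty,\qquad 0<\theta<a,\qquad \sigma=2a-\theta .
\]
Let $L_{q,\theta}(\Omega)=L_q(\Omega,d^{\theta q-1}dx)$, let $\ol H^s_{q,\theta}(\Omega)$ be the corresponding Bessel-potential spaces, and put
\begin{align*}
\bL(I)&=L_p(I;L_{q,\theta}(\Omega)),\\
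\bE(I)&=H^1_p(I;L_{q,\theta}(\Omega))\cap L_p(I;\ol H^{2a}_{q,\theta}(\Omega)),\\
\bF^s(I)&=F^{s/2a}_{p,q}(I;L_q(\partial\Omega))\cap L_p(I;B^s_{q,q}(\partial\Omega)).
\end{align*}
A left subscript $0$ indicates vanishing initial values (Section 2.1). For $\theta=\frac1q$ there is no weight on $U$. For $\theta=a-1+\frac1q$ there is no weight on $u$ and $f$.

Suppose $a>\frac12$. For $x\in\partial\Omega$ with interior unit normal $\nu$, $\xi'\perp\nu$, $\Re\lambda\ge0$ and $\fp=\fp(t,x,\cdot)$, define
\begin{equation}\label{1.3}
N(\xi',\lambda)=\frac1{2\pi a}\lim_{R\to\infty}\int_{-R}^R\big[\log(\fp(\xi'+s\nu)+\lambda)-\log\fp(s\nu)\big]\,ds
+\frac i{2a}\,\frac{\xi'\cdot\nabla_\xi\fp(\nu)}{\fp(\nu)},
\end{equation}
with principal logarithms. The main linear results are the following.

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded $C^{1+\tau}$-domain, $\tau>2a$, and let $P$ be even and strongly elliptic with continuous principal symbol, as in Hypothesis~\ref{hypo}.

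$1^\circ$ For every $0<a<1$, the map
$(\partial_t+\cP,\gamma_0)\colon{}_0\bE(I)\to\bL(I)\times{}_0\bF^{\sigma}(I)$
is an isomorphism.

$2^\circ$ Let $a>\frac12$ and $\theta<2a-1$, and let $B$ be as in \eqref{1.2}. The map
\[
(\partial_t+\cP,B)\colon{}_0\bE(0,T')\to\bL(0,T')\times{}_0\bF^{\sigma-1}(0,T')
\]
is an isomorphism for every $T'\in(0,T]$ if and only if, at every point of $\ol I\times\partial\Omega$,
\begin{equation}\label{LS}
i\,b\cdot\xi'-(b\cdot\nu)\,N(\xi',\lambda)\ne0\qquad\text{for all }\xi'\perp\nu,\ \Re\lambda\ge0,\ (\xi',\lambda)\ne0.
\end{equation}
\end{thm}

\begin{rem}
Nonzero initial values are included in Corollary~\ref{cor:initial}. Condition \eqref{LS} holds for the generators of symmetric stable processes whenever $b$ is real and transversal (Corollary~\ref{cor:stable}). It can fail for $b=\nu$ even when the symbol is real and positive (Example~\ref{ex:bad}); this does not happen for second-order differential operators. The restriction $a>\frac12$ in $2^\circ$ is intrinsic (Remark~\ref{rem:half}).
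\end{rem}

The next theorem identifies the transmission space used in \cite{G15,G23,AG}, and with it the trace space asked for in \cite{AG}.

\begin{thm}\label{thm:trace}
Let $\Omega$ be as above, $q<\frac1{1-a}$ and $\theta=a-1+\frac1q$. Then
\[
H_q^{(a-1)(2a)}(\ol\Omega)=d^{a-1}e^+\ol H^{2a}_{q,\theta}(\Omega),
\]
with equivalent norms. The map $u\mapsto\gamma_0(u/d^{a-1})$ is a retraction from
$L_p(I;H_q^{(a-1)(2a)}(\ol\Omega))\cap H^1_p(I;L_q(\Omega))$ onto
\[
F_{p,q}^{(a+1-1/q)/2a}(I;L_q(\partial\Omega))\cap L_p(I;B_{q,q}^{a+1-1/q}(\partial\Omega)).
\]
\end{thm}

For $q\ge\frac1{1-a}$ the function $d^{a-1}$ is not in $L_q(\Omega)$, and Theorem~\ref{thm:main} then carries a weight on $f$. The possibility of taking $q$ large leads to a nonlinear result. Consider the parabolic nonlocal Bernoulli problem, in which the domain $\Omega(t)$, with interior normal $\nu_t$, is unknown:
\begin{equation}\label{FBP}
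\begin{aligned}
\partial_tu+Pu&=f&&\text{in }\Omega(t),\\
u&=0&&\text{in }\rn\setminus\Omega(t),\\
u/\dist(\cdot,\partial\Omega(t))^a&=G(x,\nu_t)&&\text{on }\partial\Omega(t),\\
\Omega(0)=\Omega,\quad u|_{t=0}&=u_0 .
\end{aligned}
\end{equation}
It is the fractional version of the flame propagation problem \cite{CV95,BL04}. Its stationary form is the nonlocal one-phase problem of \cite{CRS10,BRW}.

\begin{thm}\label{thm:FBP}
Let $\frac12<a<1$, and let $P$ have the symbol
\begin{equation}\label{stable}
\fp(\xi)=\int_{S^{n-1}}|\xi\cdot\omega|^{2a}k(\omega)\,d\omega,\qquad k>0\text{ smooth and even}.
\end{equation}
Let $f\in C_b^\infty(\R\times\rn)$ be real and $G\in C^\infty(\rn\times S^{n-1})$ positive. Let $\Omega$ be smooth and bounded, with $d$ smooth and equal to the distance near $\partial\Omega$. Let $u_0=d^ah$, where $h\in C^\infty(\ol\Omega)$ is real and $h=G(x,\nu)$ on $\partial\Omega$. Then for every $q>\frac{n+2a}{2a-1}$ there is $T>0$ such that \eqref{FBP} has a unique strong solution on $(0,T)$, in the sense of Definition~\ref{def:strong}.
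\end{thm}

Long-time behaviour and higher regularity of the free boundary are not addressed here.

Most earlier work on \eqref{1.1} concerns $B=\gamma_0$ and $g=0$. H\"older estimates are due to Fern\'andez-Real and Ros-Oton \cite{FR16}, and $L_q$-estimates to Grubb \cite{G18a,G23}. Weighted $L_q$-estimates were proved by Choi, Kim and Ryu \cite{CKR23} and by Dong and Ryu \cite{DR}. Data $g\ne0$ are treated in \cite{G23,AG}, and in weak or transposition senses in \cite{CGV22,BWZ}. The stationary Neumann problem was studied by Grubb \cite{G14,G18b} and by Ros-Oton and Weidner \cite{RW}. In particular, \cite{G18b} obtains the stationary Dirichlet-to-Neumann symbol by factorization. Factorization and Mellin methods for such operators, including an $L_2$-theory of parabolic convolution equations, go back to Vishik and Eskin \cite{VE66,E81}. A different description of the transmission spaces, as sums of supported functions and Poisson terms, is given in \cite{G19}. The choice of unknown in Section 7 follows Brauner, Hulshof and Lunardi \cite{BHL00}. For the parabolic nonlocal obstacle problem, which has a different boundary law, see \cite{FRS,Ku}.

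\medskip
\noindent{\it Plan of the paper:} Section 2 fixes the spaces and quotes the multiplier and trace theorems. Section 3 establishes the mapping properties of $\cP$. Section 4 contains the factorization, and Section 5 solves the half-space problems. Theorems~\ref{thm:main} and~\ref{thm:trace} are proved in Section 6, and Theorem~\ref{thm:FBP} in Section 7.

\section{Prerequisites}

\subsection{Function spaces}

We write $x=(x',x_n)$. The symbols $r^+$ and $e^+$ are also used for $\rnp$, and $1_+=e^+r^+$. The space $L_{q,\vartheta}$ over $\rn$, $\rnp$ or $\R_+$ has the weight $|x_n|^{\vartheta q-1}$. For $0<\vartheta<1$ this is an $A_q$-weight. The maximal operator $M$ is then bounded on $L_{q,\vartheta}$, and so is every operator whose kernel is dominated by a radially decreasing integrable function of $x-y$. We put $H^s_{q,\vartheta}=\ang D^{-s}L_{q,\vartheta}(\rn)$, and a bar denotes restriction to $\rnp$. Both $\theta$ and
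\[
\theta'=\theta+1-a
\]
lie in $(0,1)$. Multiplication by $x_n^{a-1}$ is an isometry from $L_{q,\theta}(\rnp)$ onto $L_{q,\theta'}(\rnp)$.

Let $\omega$ be the variable dual to $t$. Let $\cM$ be the algebra of functions $m(\omega,\xi)$ that are smooth off the coordinate hyperplanes and stay bounded under any number of applications of $\omega\partial_\omega$ and $\xi_j\partial_{\xi_j}$. For $m\in\cM$ and $0<\vartheta<1$, the multiplier $m(D)$ is bounded on $L_p(\R;L_{q,\vartheta}(\rn))$ and on its $\ell_q$-valued version. This is the weighted Marcinkiewicz theorem of Kurtz \cite{K80}, combined with extrapolation in $t$. We put
\[
\varrho=(|\xi'|^{4a}+|\lambda|^2)^{1/4a}.
\]
Whenever a function of $\lambda$ is used as a multiplier, $\lambda=1+i\omega$.

Over $\R\times\rnp$ we write $\bL,\bE,\bF^s$ for the spaces of the introduction. Let $\bE^s$ be the restriction to $x_n>0$ of $\Op((\varrho^2+\xi_n^2)^{-s/2})L_p(\R;L_{q,\theta}(\rn))$. Then $\bE^0=\bL$ and $\bE^{2a}=\bE$, and Schwartz functions are dense. For $s>0$, $\bF^s$ is the anisotropic Triebel--Lizorkin space with norm
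$\|(2^{js}\Delta_jg)_j\|_{L_p(\R;L_q(\R^{n-1};\ell_q))}$, where $\Delta_j$ localizes to $\varrho\sim2^j$; see \cite{DK13,L20}. We use the following known facts.
\begin{itemize}
\item[(F1)] For $s>\theta$, $\gamma_0$ is a retraction from $\bE^s$ onto $\bF^{s-\theta}$. For $s>\vartheta$, $0<\vartheta<1$, it is a retraction from $\ol H^s_{q,\vartheta}$ onto $B^{s-\vartheta}_{q,q}(\R^{n-1})$. See \cite{L20}, and \cite{JS08} for the unweighted case. In particular $\gamma_0\partial_j\colon\bE\to\bF^{\sigma-1}$ is bounded when $\sigma>1$.
\item[(F2)] Symbols in $\varrho^r\cM$ that do not depend on $\xi_n$ map $\bF^s$ into $\bF^{s-r}$ (we only need $s,s-r>0$).
\item[(F3)] If $0<s<s'\le1<2a$, functions in $C_b^{s'}(\R\times\R^{n-1})$ are multipliers on $\bF^s$. For $0<\eps\le1$,
\[
\|g\|_{\bF^s}\le C\eps^{-s}\big(\|g\|+\eps^{2a}\|\partial_tg\|+\eps\|\nabla'g\|\big),
\]
with norms in $L_p(\R;L_q)$ on the right.
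\end{itemize}
(F2) and the inequality in (F3) follow from the Littlewood--Paley norm. The multiplier statement follows from the description by differences.

Spaces over $\Omega$ and $\partial\Omega$ are defined by local coordinates, with a defining function $d\in C^{1+\tau}(\ol\Omega)$; see Corollary~\ref{cor:omega}. For $I=(t_0,t_1)$, the space ${}_0\bF^s(I)$ consists of the restrictions to $I$ of elements of $\bF^s(\R)$ that vanish for $t<t_0$, with the quotient norm. The spaces ${}_0\bE^s(I)$ are defined in the same way. By reflection at $t_1$, the norm of ${}_0\bE(I)$ is equivalent to the intrinsic norm, uniformly for $|I|\le1$. The same reflection, Poincar\'e's inequality in $t$, and interpolation give
\begin{equation}\label{short}
\|U\|_{{}_0\bE^s(I)}\le C|I|^{1-s/2a}\|U\|_{{}_0\bE(I)},\qquad 0\le s<2a,\ |I|\le1.
\end{equation}
A linear operator is \emph{causal} if, for every $t_0$, it preserves the property of vanishing for $t<t_0$. A bounded causal operator over $\R$ acts on the spaces with subscript $0$ with no larger norm. A multiplier that extends boundedly and holomorphically to $\Re\lambda>1$ is causal.

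\subsection{Pseudodifferential operators and transmission spaces}

Let $\cS_0$ be the class of symbols $\fp(t,x,\xi)$ that are even in $\xi$ and homogeneous of degree $2a$, with all $\xi$-derivatives bounded and measurable for $|\xi|=1$. Let $\cS_1$ be the analogous class of odd symbols of degree $2a-1$ when $a>\frac12$, and let $\cS_1=\{0\}$ otherwise. For these symbols,
\begin{equation}\label{kernel}
\Op(\fp)u(x)=PV\!\int_{\rn}(u(x)-u(x+z))K(t,x,z)\,dz.
\end{equation}
The kernel $K$ is smooth in $z\ne0$. It is even of degree $-n-2a$ for $\cS_0$, and odd of degree $1-n-2a$ for $\cS_1$. Conversely, every such kernel defines such a symbol.

An expansion in spherical harmonics writes $\fp=\sum_kc_k(t,x)\fp_k(\xi)$, with the $\fp_k$ of the same parity and $\|c_k\|_\infty$ rapidly decreasing. Hence an estimate with values in $L_{q,\vartheta}$ that holds for constant coefficients, with a bound given by a $C^k(S^{n-1})$-norm of the symbol, extends to variable coefficients.

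A \emph{plus} (resp.\ \emph{minus}) symbol extends holomorphically, with polynomial bounds, to $\Im\xi_n<0$ (resp.\ $\Im\xi_n>0$). Its operator preserves support in $\{x_n\ge0\}$ (resp.\ $\{x_n\le0\}$). For a minus symbol $m$, $r^+m(D)v$ therefore depends only on $r^+v$. We use the operators
\[
\Theta^s=r^+\Op((-i\xi_n)^s)e^+,\qquad \Xi_\pm^s=\Op((\ang{\xi'}\pm i\xi_n)^s).
\]
The transmission space of \cite{G15} is
$H_q^{(a-1)(2a)}(\ol{\R}{}^n_+)=\Xi_+^{1-a}e^+\ol H^{1+a}_q(\rnp)$.
Over $\ol\Omega$ it is defined by local coordinates \cite{AG23}.

\section{The conjugated operator}

\begin{hypo}\label{hypo}
$P=\Op(\fp)+\Op(\fp_1)+R(t)$, where $\fp\in\cS_0$, $\fp_1\in\cS_1$, and $R(t)$ is a bounded, strongly measurable family of operators in $L_{q,\theta'}(\Omega)$. On $\ol I\times\ol\Omega\times S^{n-1}$, the symbol $\fp$ and its $\xi$-derivatives are continuous and $\Re\fp>0$.
\end{hypo}

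This includes the even, strongly elliptic, classical $C^\tau$-symbols of \cite{AG}. For those, take for $\fp$ and $\fp_1$ the strictly homogeneous versions of the terms of positive order, and put the rest into $R$.

We begin with the normal variable. For $j=0$, and also for $j=1$ when $a>\frac12$, let
\[
\cP_j=x_n^{1-a}r^+\Op\big((i\xi_n)^a(-i\xi_n)^{a-j}\big)e^+x_n^{a-1}.
\]
The symbols here equal $|\xi_n|^{2a}$ for $j=0$ and $i\xi_n|\xi_n|^{2a-2}$ for $j=1$.

\begin{lem}\label{lem:mellin}
Let $U\in L_{q,\theta}(\R_+)$. If one of the distributions $\cP_jU$ and $\Theta^{2a-j}U$ belongs to $L_{q,\theta}(\R_+)$, then so does the other, and their norms are equivalent.
\end{lem}

\begin{proof}
Let $s=2a-j$. For $-a<\Re z<s$, the formulas for one-sided fractional derivatives of powers give
\[
\cP_jx^z=\frac{\Gamma(z+a)\,\Gamma(1+a-j-z)}{\Gamma(z)\,\Gamma(1-z)}\,x^{z-s},\qquad
\Theta^sx^z=\frac{\Gamma(s-z)}{\Gamma(-z)}\,x^{z-s}.
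\]
Both coefficients have zeros, but their quotient
\[
\mu(z)=-\frac{\Gamma(z+a)\,\Gamma(1+a-j-z)}{\Gamma(1+z)\,\Gamma(s-z)}
\]
is holomorphic and zero-free in this strip. By Stirling's formula it has the form $c_\pm(1+O(1/|z|))$, $c_\pm\neq0$, as $\Im z\to\pm\infty$. By Cauchy's estimates, $\mu$ and $1/\mu$ therefore satisfy Mikhlin's condition on the lines $\Re z=-\vartheta$, for $-s<\vartheta<a$.

In the variable $\log x$ it follows that $\mu^{\pm1}(x\partial_x)$ is bounded on $L_{q,\vartheta}(\R_+)$ for these $\vartheta$. It is also bounded on the associated Bessel-potential spaces in that variable. By Cauchy's theorem the operators for different $\vartheta$ agree on the intersections of these spaces.

For $U\in C_0^\infty(\R_+)$, Mellin inversion on the line $\Re z=-\theta$ gives
\[
x^s\cP_jU=\mu(x\partial_x)\,x^s\Theta^sU .
\]
Both sides are continuous from $L_{q,\theta}$ into the Bessel-potential space of order $-2$ for that line. So the identity holds for all $U\in L_{q,\theta}$. The assertion now follows from the boundedness of $\mu^{\pm1}(x\partial_x)$ on $L_{q,\theta-s}=x^sL_{q,\theta}$.
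\end{proof}

For a symbol $\fp$ on the half-space we write $\cP=x_n^{1-a}r^+\Op(\fp)e^+x_n^{a-1}$. In the next proposition, norms without subscript are taken in $L_{q,\theta}(\rnp)$.

\begin{prop}\label{prop:map}
$1^\circ$ A function $U\in L_{q,\theta}(\rnp)$ lies in $\ol H^{2a}_{q,\theta}$ if and only if $|D'|^{2a}U$ and $\cP_0U$ lie in $L_{q,\theta}$. Moreover,
\[
\|U\|_{\ol H^{2a}_{q,\theta}}\sim\|U\|+\||D'|^{2a}U\|+\|\cP_0U\|.
\]

$2^\circ$ For $\fp\in\cS_0$, resp.\ $\fp\in\cS_1$, the operator $\cP$ is bounded from $\ol H^{2a}_{q,\theta}$, resp.\ $\ol H^{2a-1}_{q,\theta}$, to $L_{q,\theta}$. Its norm is bounded by a seminorm of $\fp$.

$3^\circ$ If $\fp\in\cS_0$ has constant coefficients, then for every $\eps>0$,
\[
\|(\cP-\fp(e_n)\cP_0)U\|\le\eps\|\cP_0U\|+C_\eps\||D'|^{2a}U\|,\qquad U\in\ol H^{2a}_{q,\theta}.
\]
\end{prop}

\begin{proof}
For $0<s<2$ let $\kappa=(-i\xi_n)^s+\ang{\xi'}^s$. When $\Im\xi_n\ge0$, the argument of the first term is at most $s\pi/2<\pi$ in modulus. Hence $\kappa^{\pm1}$ are minus symbols and $(\kappa/\ang\xi^s)^{\pm1}\in\cM$. Thus $U\in L_{q,\theta}$ lies in $\ol H^s_{q,\theta}$ exactly when $r^+\kappa(D)e^+U\in L_{q,\theta}$. Also, $\Theta^s$ and $|D'|^s$ are bounded from $\ol H^s_{q,\theta}$ to $L_{q,\theta}$. Together with Lemma~\ref{lem:mellin}, this gives $1^\circ$.

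Let $\fp\in\cS_0$ have constant coefficients. Since $\fp$ is even, $\fp(\xi)=|\xi_n|^{2a}\fp(\xi'/\xi_n,1)$. Put $c_j=\partial_j\fp(e_n)$ if $a>\frac12$ and $c_j=0$ otherwise. Define $\fr$ by
\begin{equation}\label{taylor}
\fp(\xi)=\fp(e_n)|\xi_n|^{2a}+\sum_{j<n}c_j\xi_j\,\xi_n|\xi_n|^{2a-2}+|\xi'|^{2a}\fr(\xi).
\end{equation}
The function $\fr$ is bounded. For $|\xi'|\le|\xi_n|$ this is Taylor's formula, and for $|\xi'|\ge|\xi_n|$ it follows by homogeneity. The decomposition commutes with each $\xi_j\partial_{\xi_j}$, so $\fr\in\cM$. Consequently
\begin{equation}\label{decomp}
\cP=\fp(e_n)\cP_0-\sum_{j<n}c_j\cP_1\partial_j+\big(x_n^{1-a}r^+\fr(D)e^+x_n^{a-1}\big)|D'|^{2a}.
\end{equation}
The operator in parentheses is bounded on $L_{q,\theta}$, because $\fr(D)$ is bounded on $L_{q,\theta'}$.

For $a>\frac12$, the function $\xi_j(-i\xi_n)^{2a-1}/((-i\xi_n)^{2a}+|\xi'|^{2a})$ is a minus symbol in $\cM$. Hence
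$\|\Theta^{2a-1}\partial_jU\|\le C(\|\Theta^{2a}U\|+\||D'|^{2a}U\|)$.
A dilation in $x_n$ makes the constant in front of the first term arbitrarily small. With Lemma~\ref{lem:mellin} this proves $3^\circ$, and $2^\circ$ for constant $\fp\in\cS_0$.

For constant $\fp\in\cS_1$ one has in the same way $\fp=\fp(e_n)\xi_n|\xi_n|^{2a-2}+|\xi'|^{2a-1}\fr$ with $\fr\in\cM$, and Lemma~\ref{lem:mellin} applies with $j=1$. Variable coefficients are included by Section 2.2.
\end{proof}

An operator on $\rn$ is said to be of \emph{lower order} if it has the form $\Op(\fp_1)+R$, with $\fp_1\in\cS_1$ and $R$ bounded on $L_{q,\vartheta}$ for all $0<\vartheta<1$. By Proposition~\ref{prop:map}, its conjugate by $x_n^{a-1}$ is bounded from $\ol H^{(2a-1)_+}_{q,\theta}$ to $L_{q,\theta}$.

\begin{lem}\label{lem:coord}
Let $\Phi$ be a diffeomorphism of $\rn$ with $D\Phi,D\Phi^{-1}\in C_b^\tau$, and let $\chi\in C_b^\tau$, $\tau>2a$. For $\fp\in\cS_0$,
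\[
\big(\Op(\fp)((\chi u)\circ\Phi^{-1})\big)\circ\Phi=\chi\Op(\fp^\Phi)u+Qu,\qquad
\fp^\Phi(x,\xi)=\fp(\Phi(x),D\Phi(x)^{-T}\xi),
\]
where $Q$ is of lower order. For $\fp\in\cS_1$ the left-hand side is itself of lower order.
\end{lem}

\begin{proof}
We may assume $\tau<2$, and $\tau<1$ if $2a<1$. Put
\[
k(x,z)=K(\Phi(x),\Phi(x+z)-\Phi(x))\,|\det D\Phi(x+z)|.
\]
At points near which $u$ is smooth, \eqref{kernel} turns the left-hand side into
\[
PV\!\int(u(x)-u(x+z))\chi(x+z)k(x,z)\,dz+u(x)\,PV\!\int(\chi(x)-\chi(x+z))k(x,z)\,dz.
\]
The change of variables does not affect the principal value. Indeed, a principal value is needed only when $2a\ge1$, and the deleted neighbourhoods are then symmetric up to an error of second order.

For $\fp\in\cS_0$ and $|z|\le1$, Taylor's formula gives
\[
\chi(x+z)k(x,z)=\chi(x)K_0(x,z)+K_1(x,z)+O(|z|^{\tau-n-2a}).
\]
Here $K_0$ is the kernel of $\fp^\Phi$, and $K_1$ is odd of degree $1-n-2a$; the term $K_1$ is omitted if $2a<1$. If $2a>1$, then $K_1$ is the kernel of a symbol in $\cS_1$. If $2a=1$, its truncation to $|z|\le1$ is a Calder\'on--Zygmund kernel, which is bounded on $L_{q,\vartheta}$ by the expansion in spherical harmonics. The remainder and the contributions from $|z|>1$ are dominated by radially decreasing integrable functions. The same expansion shows that the last integral above is a bounded function of $x$.

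For $\fp\in\cS_1$, the leading term is odd of degree $1-n-2a$, and the remainder is $O(|z|^{2-n-2a})$. The formulas extend by density to the functions considered below.
\end{proof}

\begin{cor}\label{cor:omega}
The spaces $\ol H^s_{q,\theta}(\Omega)$, $0\le s\le2a$, are independent of the local coordinates and of $d$. They are preserved by multiplication with $C^\tau$-functions. Proposition~\ref{prop:map}~$2^\circ$ holds over $\Omega$, with $d$ in place of $x_n$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:coord} with $\fp=|\xi|^{2a}$ gives the invariance for $s=2a$. The other values of $s$ follow by interpolation. In a boundary chart, $d\circ\Phi/x_n$ is a positive $C^\tau$-function. The last assertion therefore follows from Lemma~\ref{lem:coord} and a partition of unity. Terms with separated supports have bounded kernels, and they are bounded because $L_\infty(\Omega)\subset L_{q,\theta'}(\Omega)\subset L_1(\Omega)$.
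\end{proof}

\section{Auxiliary results on factorization}

In this section and the next, $\fp\in\cS_0$ has constant coefficients and $\Re\fp>0$ for $\xi\neq0$. For $\Re\lambda\ge0$, the symbol $m=\fp(\xi)+\lambda$ satisfies $\Re m\ge0$ and $|m|\ge c(|\xi|^{2a}+|\lambda|)$.

\begin{lem}\label{lem:WH}
For $\Re\lambda\geq0$, $(\xi',\lambda)\ne0$, there is a factorization $m=m_+m_-$ with the following properties.

$1^\circ$ The functions $m_+^{\pm1}$ are plus symbols, and $m_-^{\pm1}$ are minus symbols. They are holomorphic in $\lambda$ for $\Re\lambda>0$. The quotients $m_\pm/(\varrho\pm i\xi_n)^a$ and their inverses are bounded, and belong to $\cM$.

$2^\circ$ As $Y\to+\infty$, $m_+(\xi',-iY,\lambda)=Y^a(1+o(1))$.

$3^\circ$ If $a>\frac12$ and $N$ is given by \eqref{1.3} with $\nu=e_n$, then
\[
m_+(\xi',-iY,\lambda)=Y^a\big(1+aN/Y+o(1/Y)\big).
\]
The function $N$ is continuous, holomorphic in $\lambda$ for $\Re\lambda>0$, and satisfies $N(r\xi',r^{2a}\lambda)=rN(\xi',\lambda)$ for $r>0$. Moreover $N/\varrho\in\cM$.
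\end{lem}

\begin{proof}
Put
\[
\ell(s)=\log(\fp(\xi',\varrho s)+\lambda)-\log\fp(e_n)-a\log(\varrho^2(1+s^2)).
\]
Let $Z^\alpha$ denote any product of the operators $s\partial_s$, $\xi_j\partial_{\xi_j}$ $(j<n)$ and $\omega\partial_\omega$, where $\omega=\Im\lambda$. For large $|s|$, the evenness of $\fp$ gives
\begin{equation}\label{ellinf}
\ell(s)=\log\frac{\fp(\xi'/(\varrho s),1)+\lambda|\varrho s|^{-2a}}{\fp(e_n)}-a\log(1+s^{-2}).
\end{equation}
For bounded $s$ we use $|\xi_n\partial_{\xi_n}\fp|\le C|\xi_n|^a|\xi|^a$, and the same bound for its $Z$-derivatives. Altogether, uniformly in $(\xi',\lambda)$,
\[
|Z^\alpha\ell(s)|\le C_\alpha\ang s^{-a},\qquad|\partial_sZ^\alpha\ell(s)|\le C_\alpha|s|^{a-1}.
\]
So $Z^\alpha\ell$ is H\"older continuous and decays at infinity, and its Hilbert transform in $s$ is bounded. The Hilbert transform commutes with $Z^\alpha$. Hence the Cauchy integral
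\[
\ell_+(s)=\frac1{2\pi}\int_\R\frac{\ell(s')}{i(s-s')}\,ds',\qquad\Im s<0,
\]
gives a decomposition $\ell=\ell_++\ell_-$ on $\R$. The functions $\ell_\pm$ are bounded and holomorphic for $\mp\Im s>0$, and all $Z^\alpha\ell_\pm$ are bounded on $\R$. Also $\ell_+(-iy)\to0$ as $y\to+\infty$. Set
\[
m_+=(\varrho+i\xi_n)^ae^{\ell_+(\xi_n/\varrho)},\qquad m_-=\fp(e_n)(\varrho-i\xi_n)^ae^{\ell_-(\xi_n/\varrho)}.
\]
By Liouville's theorem, the factors normalized by $2^\circ$ do not depend on the choice of the positive number $\varrho$. Keeping $\varrho$ fixed locally shows that they are holomorphic in $\lambda$. This proves $1^\circ$ and $2^\circ$.

Let $a>\frac12$. By \eqref{ellinf}, $\ell(s)=c/s+O(|s|^{-2a})$ with $c=\xi'\cdot\nabla'\fp(e_n)/(\varrho\,\fp(e_n))$. Corresponding expansions hold for $Z^\alpha\ell$. Dominated convergence gives
\[
y\,\ell_+(-iy)=\frac1{2\pi}\int\frac{y(y+is)}{y^2+s^2}\,\ell(s)\,ds\ \longrightarrow\ \frac1{2\pi}\int_0^\infty(\ell(s)+\ell(-s))\,ds+\frac{ic}2.
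\]
Since $\int_\R\log(1+s^{-2})\,ds=2\pi$, this limit equals $aN/\varrho-a$. This yields the expansion in $3^\circ$. The bound $|Z^\alpha(\ell(s)+\ell(-s))|\le C_\alpha\ang s^{-2a}$ gives continuity and $N/\varrho\in\cM$. Homogeneity and holomorphy are read off from \eqref{1.3}.
\end{proof}

\section{Estimates for the half-space problems}

Let $\cL=\partial_t+1+\cP$ on $\R\times\rnp$. Lower-case letters denote products with $x_n^{a-1}$, extended by zero: $u=e^+x_n^{a-1}U$ and $f=e^+x_n^{a-1}F$. Put $\bL'=L_p(\R;L_{q,\theta'}(\rn))$.

\begin{prop}\label{prop:dir}
The map $(\cL,\gamma_0)\colon\bE\to\bL\times\bF^\sigma$ is an isomorphism with causal inverse. If $\sigma>1$, $U\in\bE$ and $\cL U=0$, then
\begin{equation}\label{DN}
\gamma_0\partial_nU=-N(D)\gamma_0U.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1 (A solution operator).} Let $\cG f=m_+^{-1}(D)1_+m_-^{-1}(D)f$. By the support-preserving properties, $\cG f$ is supported in $\{x_n\geq0\}$ and $r^+m(D)\cG f=r^+f$. The operator $\varrho(D)$ commutes with $1_+$, and $\varrho^am_\pm^{-1}\in\cM$. Therefore
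\begin{equation}\label{Gest}
\|\varrho^{2a}(D)\cG f\|_{\bL'}=\|(\varrho^am_+^{-1})(D)\,1_+\,(\varrho^am_-^{-1})(D)f\|_{\bL'}\le C\|F\|_{\bL}.
\end{equation}

\emph{Step 2 (Representation).} We claim that every $U\in\bE$ satisfies, with $F=\cL U$,
\begin{equation}\label{rep}
u=\cG f+\Gamma(a)\,m_+^{-1}(D)\big(\gamma_0U\otimes\delta(x_n)\big).
\end{equation}
Both sides are distributions that depend continuously on $U\in\bE$. So we may take $U$ to be a Schwartz function, apply the Fourier transform in $(t,x')$, and fix $(\omega,\xi')$. By \eqref{decomp}, $f\in L_{q,\theta'}(\R)$. Hence $w=m_-^{-1}(D_n)f\in H^a_{q,\theta'}(\R)$.

The distribution $m(D_n)u-f$ is supported in $x_n\le0$. Hence so is $m_+(D_n)u-1_+w$. The latter is also supported in $x_n\geq0$, so its Laplace transform is a polynomial in $Y$. As $Y\to+\infty$, the Laplace transform of $1_+w$ tends to $0$, and that of $u$ equals
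\[
\Gamma(a)U(0)Y^{-a}+\Gamma(a+1)U'(0)Y^{-a-1}+O(Y^{-a-2}).
\]
By Lemma~\ref{lem:WH}~$2^\circ$, the polynomial is the constant $\Gamma(a)U(0)$. This proves \eqref{rep}.

If $\sigma>1$, then $a>\frac12$ and $a>\theta'$. So $w$ is continuous, and the Laplace transform of $1_+w$ is $w(0)/Y+o(1/Y)$. Comparing the terms of order $1/Y$ by means of Lemma~\ref{lem:WH}~$3^\circ$, we find
\[
\Gamma(a+1)\big(\gamma_0\partial_nU+N(D)\gamma_0U\big)=\gamma_0\,m_-^{-1}(D)f .
\]
By (F1) and (F2), both sides are continuous from $\bE$ to $L_p(\R;L_q(\R^{n-1}))$. The identity thus holds on $\bE$, and \eqref{DN} follows.

\emph{Step 3 (A priori estimate).} Let $U\in\bE$ with $\gamma_0U=0$. By \eqref{rep} and \eqref{Gest},
\[
\|U\|_{\bL}+\|\partial_tU\|_{\bL}+\||D'|^{2a}U\|_{\bL}\le C\|F\|_{\bL}.
\]
The equation then bounds $\cP U$. Proposition~\ref{prop:map}~$3^\circ$ with $\eps=|\fp(e_n)|/2$ bounds $\cP_0U$. By Proposition~\ref{prop:map}~$1^\circ$, $\|U\|_\bE\le C\|\cL U\|_\bL$.

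\emph{Step 4 (Existence).} Take first $\fp=|\xi|^{2a}$, for which all $c_j$ in \eqref{taylor} vanish. Given $F\in\bL$, let $U=x_n^{1-a}r^+\cG f$. By \eqref{Gest}, the functions $U$, $\partial_tU$ and $|D'|^{2a}U$ lie in $\bL$. The equation and \eqref{decomp} give $\cP_0U\in\bL$. Hence $U\in\bE$, by Proposition~\ref{prop:map}~$1^\circ$. Comparison with \eqref{rep} shows that $\gamma_0U=0$.

So $\cL\colon\bE\cap\ker\gamma_0\to\bL$ is bijective for this symbol. Step 3 applies to each symbol $(1-s)|\xi|^{2a}+s\fp$, $0\le s\le1$. The method of continuity therefore gives bijectivity for $\fp$. Nonzero boundary data are included by (F1). Causality follows from \eqref{rep}, since $m_\pm^{-1}$ are bounded and holomorphic for $\Re\lambda>1$.
\end{proof}

\begin{rem}\label{rem:1D}
The same proof applies in the single variable $x_n$, for fixed $(\xi',\lambda)\ne0$ with $\Re\lambda\ge0$. Let $\cP(\xi')$ be the operator \eqref{decomp} with $D'$ replaced by $\xi'$. If $\sigma>1$, we obtain a function $w\in\ol H^{2a}_{q,\theta}(\R_+)$ with
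\[
(\lambda+\cP(\xi'))w=0,\qquad w(0)=1,\qquad w'(0)=-N(\xi',\lambda).
\]
\end{rem}

\begin{prop}\label{prop:obl}
Let $\sigma>1$, let $b\in\mathbb C^n$ be constant, and assume \eqref{LS} with $\nu=e_n$. Then $(\cL,\gamma_0\,b\cdot\nabla)\colon\bE\to\bL\times\bF^{\sigma-1}$ is an isomorphism with causal inverse.
\end{prop}

\begin{proof}
Let $\fb=ib'\cdot\xi'-b_nN$. By continuity and homogeneity, \eqref{LS} gives $|\fb|\ge c\varrho$. Thus $(\fb/\varrho)^{\pm1}\in\cM$. By (F2), $\fb(D)\colon\bF^\sigma\to\bF^{\sigma-1}$ is an isomorphism, and its inverse is causal.

Let $U_1$ solve $\cL U_1=F$, $\gamma_0U_1=0$. By Proposition~\ref{prop:dir}, the solutions of $\cL U=F$ in $\bE$ are parametrized by $\psi=\gamma_0U\in\bF^\sigma$. By \eqref{DN}, the condition $\gamma_0\,b\cdot\nabla U=g$ reads $\fb(D)\psi=g-\gamma_0\,b\cdot\nabla U_1$.
\end{proof}

\section{Results for linear evolution equations}

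\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cA=(\partial_t+\cP,B)$. Steps 1 and 2 prove $1^\circ$ and the sufficiency of \eqref{LS}. Step 3 proves necessity.

\emph{Step 1 (Local models).} Fix $t_0\in\ol I$ and $x_0\in\partial\Omega$. Choose a flattening map $\Phi$ as in Lemma~\ref{lem:coord}, with $\Phi(0)=x_0$ and $D\Phi(0)$ orthogonal. Represent $U$, $F$ and $g$ in the chart by composing with $\Phi$ and multiplying by the $C^\tau$-function $(d\circ\Phi/x_n)^{a-1}$. Then $u$ is represented by $u\circ\Phi$, and the principal symbol becomes $\fp^\Phi$.

The trace $\gamma_0$ is unchanged. The operator \eqref{1.2} keeps its form, with new coefficients $\tilde b\in C^1$ and $\tilde b_0\in C^{s'}$. Here we fix $s'$ with $\sigma-1<s'<\min\{1,\tau-1\}$.

Freeze $\fp^\Phi$ and $\tilde b$ at $(t_0,0)$, and drop $\tilde b_0$. By Proposition~\ref{prop:dir} or~\ref{prop:obl}, the resulting half-space operator, with $\partial_t+1$ in place of $\partial_t$, has a causal inverse. Now add to the frozen coefficients their differences from $\fp^\Phi$ and $\tilde b$, multiplied by a cutoff function at scale $\eps$ around $(t_0,0)$. As $\eps\to0$, the first addition tends to zero in $\cS_0$, and the second is $O(\eps^{1-s'})$ in $C^{s'}$. By Proposition~\ref{prop:map}~$2^\circ$, (F3) and a Neumann series, the perturbed operator has a causal inverse for small $\eps$.

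At an interior point we proceed in the same way on $\rn$, without weight and boundary condition. There the frozen operator is inverted by the multiplier $(\lambda+\fp)^{-1}$.

\emph{Step 2 (Patching).} For fixed $t_0$, Step 1 yields finitely many patches covering $\ol\Omega$, with invertible local operators $\cA_k$. These have the same principal coefficients as $\cA$ on their patches, for $t$ near $t_0$. Choose smooth $\varphi_k$ supported in the patches, with $\sum\varphi_k^2=1$ on $\ol\Omega$. We suppress the changes of coordinates.

Consider $\cA\varphi_k-\varphi_k\cA_k$ and $\varphi_k\cA-\cA_k\varphi_k$. By Lemma~\ref{lem:coord}, their interior components are conjugates of lower-order operators, plus terms bounded on $\bL$. The latter come from $R(t)$, the shift by $1$, and separated supports. Their boundary components vanish in case $1^\circ$. In case $2^\circ$ they have the form $c\,\gamma_0$ with $c\in C^{s'}$, and are bounded on $\bE^{2a-1}$ by (F1) and (F3).

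By \eqref{short}, all these operators have norm $O(|J|^\kappa)$, for some $\kappa>0$, on ${}_0\bE(J)$ when $J$ is a short interval near $t_0$. For $\mathcal R=\sum\varphi_k\cA_k^{-1}\varphi_k$ we get
\begin{align*}
\cA\mathcal R&=1+\sum(\cA\varphi_k-\varphi_k\cA_k)\cA_k^{-1}\varphi_k=1+O(|J|^\kappa),\\
\mathcal R\cA&=1+\sum\varphi_k\cA_k^{-1}(\varphi_k\cA-\cA_k\varphi_k)=1+O(|J|^\kappa).
\end{align*}
By compactness of $\ol I$, there is $T_0>0$ such that $\cA$ is invertible on every $J\subset I$ with $|J|\le T_0$.

To solve on $(0,T')$, solve on $(0,T_0)$, extend the solution to an element of ${}_0\bE(0,T')$, and subtract. The remaining data vanish for $t<T_0$, so the procedure can be repeated. Uniqueness follows interval by interval, and so does causality of the inverse.

\emph{Step 3 (Necessity).} Assume that $\cA$ is an isomorphism on every $(0,T')$. Extend the data from $(0,T')$ to $(0,T)$ and use uniqueness on $(0,T')$. This shows that the norm of $\cA^{-1}$ is bounded independently of $T'$.

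Fix $(t_0,x_0)$ and the chart of Step 1, and let $\cP$ and $b$ now denote the frozen objects. For $V\in C_0^\infty(\R\times\ol{\R}{}^n_+)$ put
\[
V_\eps(t,x)=V(\eps^{-2a}(t-t_\eps),x/\eps),\qquad t_\eps=\max\{t_0,\eps^a\}.
\]
For small $\eps$ this function vanishes near $t=0$. Apply the a priori estimate on $(0,t_\eps)$ to $V_\eps$ and rescale. Estimate the boundary term by the inequality in (F3), after a reflection at $t_\eps$. The lower-order terms carry positive powers of $\eps$. The principal coefficients converge to their frozen values, and we pass to the limit by dominated convergence in the expansion in spherical harmonics. With $J=(-\infty,0)$, the result is
\begin{equation}\label{blow}
\|\partial_tV\|_{\bL(J)}+\||D'|^{2a}V\|_{\bL(J)}\le C\Big(\|(\partial_t+\cP)V\|_{\bL(J)}+\|\gamma_0\,b\cdot\nabla V\|_{H^1_p(J;L_q)\cap L_p(J;H^1_q)}\Big).
\end{equation}
By density, $V$ may be a Schwartz function of $x'$.

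Fix $(\xi',\lambda)\ne0$ with $\Re\lambda\geq0$, and take
\[
V=e^{\lambda t+i\xi'\cdot x'}\chi(\delta t)\varphi(\delta x')w(x_n).
\]
Here $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$, $0\neq\hat\varphi\in C_0^\infty(\R^{n-1})$, and $w\in C_0^\infty(\ol\R_+)$. Divide \eqref{blow} by the $L_p(J;L_q)$-norm of $e^{\lambda t}\chi(\delta t)\varphi(\delta x')$.

The tangential frequencies of $V$ are $\xi'+\delta\eta$, with $\eta\in\operatorname{supp}\hat\varphi$. Consider the symbols depending on the tangential frequency in \eqref{decomp} and \eqref{blow}. After a cutoff in $\eta$, they differ from their values at $\delta=0$ by functions of $(\eta,\xi_n)$ that are $O(\delta)$ in $\cM$. Letting $\delta\to0$, we obtain
\[
\|w\|_{L_{q,\theta}}\le C(\xi',\lambda)\Big(\|(\lambda+\cP(\xi'))w\|_{L_{q,\theta}}+|ib'\cdot\xi'\,w(0)+b_nw'(0)|\Big).
\]
This extends by density to $\ol H^{2a}_{q,\theta}(\R_+)$. The function $w$ of Remark~\ref{rem:1D} now gives \eqref{LS}.
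\end{proof}

Let $X_\gamma=(L_{q,\theta}(\Omega),\ol H^{2a}_{q,\theta}(\Omega))_{1-1/p,p}$. By the trace method of real interpolation, this is the space of initial values of $\bE(I)$. Put $s=\sigma$ in case $1^\circ$ of Theorem~\ref{thm:main}, and $s=\sigma-1$ in case $2^\circ$.

\begin{cor}\label{cor:initial}
Assume the hypotheses of Theorem~\ref{thm:main}, including \eqref{LS} in case $2^\circ$. Then \eqref{1.1} has a solution with $u/d^{a-1}\in\bE(I)$ if and only if
\[
f/d^{a-1}\in\bL(I),\qquad g\in\bF^s(I),\qquad u_0/d^{a-1}\in X_\gamma,
\]
and $g-B\tilde U\in{}_0\bF^s(I)$ for one, and hence every, $\tilde U\in\bE(I)$ with $\tilde U(0)=u_0/d^{a-1}$. The solution is unique.
\end{cor}

\begin{proof}
Necessity follows from Corollary~\ref{cor:omega}, (F1) and (F3). For sufficiency and uniqueness, subtract $\tilde U$ and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
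Here $L_{q,\theta'}=L_q$ and $\sigma=a+1-\frac1q$. By Corollary~\ref{cor:omega} it suffices to prove the identity of spaces on $\rnp$. We show that both sides are equal to
\[
\mathcal Y=\big\{\Xi_+^{-a}\big(1_+\Xi_-^{-a}e^+f+\psi\otimes\delta\big)\ \big|\ f\in L_q(\rnp),\ \psi\in B^\sigma_{q,q}(\R^{n-1})\big\}.
\]
Let $u=\Xi_+^{1-a}e^+v$ with $v\in\ol H_q^{1+a}$. Then
\[
\Xi_+^au=e^+(\ang{D'}+\partial_n)v+\gamma_0v\otimes\delta .
\]
The first-order problem $v\mapsto((\ang{D'}+\partial_n)v,\gamma_0v)$ defines an isomorphism $\ol H_q^{1+a}\to\ol H_q^a\times B^\sigma_{q,q}$. Moreover $\ol H^a_q=r^+\Xi_-^{-a}e^+L_q$. So the transmission space equals $\mathcal Y$.

Next consider $m=\ang\xi^{2a}$. It has the factors $m_\pm=(\ang{\xi'}\pm i\xi_n)^a$, and $m-|\xi_n|^{2a}\in\ang{\xi'}^{2a}\cM$. Step 2 of Proposition~\ref{prop:dir}, without the variable $t$, applies to this symbol. It shows that $x_n^{a-1}e^+\ol H^{2a}_{q,\theta}\subset\mathcal Y$, with $\psi=\Gamma(a)\gamma_0U$.

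Conversely, let $u\in\mathcal Y$. By (F1) and the inclusion just proved, we can subtract an element of $x_n^{a-1}e^+\ol H^{2a}_{q,\theta}$ and assume $\psi=0$. As in \eqref{Gest}, $\ang{D'}^{2a}u\in L_q$. Since $r^+m(D)u=f$, it follows that $r^+|D_n|^{2a}u\in L_q$. By Proposition~\ref{prop:map}~$1^\circ$, $x_n^{1-a}r^+u\in\ol H^{2a}_{q,\theta}$.

The norms are equivalent by the closed graph theorem. The space-time space in the theorem is thus $d^{a-1}e^+\bE(I)$, and the trace statement is (F1).
\end{proof}

\begin{cor}\label{cor:stable}
Let $a>\frac12$. Suppose that at each boundary point the principal symbol has the form \eqref{stable}. Then \eqref{LS} holds for every real $b$ with $b\cdot\nu\ne0$. In particular the Neumann, Robin and oblique problems have maximal $L_p$-regularity in $L_q(\Omega)$ for $\frac1a<q<\frac1{1-a}$.
\end{cor}

\begin{proof}
It suffices to show that $\Re N>0$. The last term in \eqref{1.3} is imaginary. Also $|\fp+\lambda|\ge\fp$, with strict inequality for $\lambda\ne0$.

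Consider the probability measure $d\mu=|\nu\cdot\omega|^{2a}k(\omega)\,d\omega/\fp(\nu)$, and put $c(\omega)=\xi'\cdot\omega/\nu\cdot\omega$. Note that $c\in L_1(\mu)$. Jensen's inequality gives
\[
\log\frac{\fp(\xi'+s\nu)}{\fp(s\nu)}=\log\int|1+c/s|^{2a}d\mu\ge2a\int\log|1+c/s|\,d\mu,
\]
with strict inequality for $\xi'\ne0$. Add the inequalities for $s$ and $-s$, and use $\int_0^\infty\log|1-c^2/s^2|\,ds=0$. This proves $\Re N>0$. The stated range of $q$ is the one for which $\theta=a-1+\frac1q$ lies in $(0,2a-1)$.
\end{proof}

\begin{example}\label{ex:bad}
Let $a>\frac12$, and fix orthogonal unit vectors $\nu$ and $\xi'$. Take $\fp=|\xi|^{2a}e^{-\beta\chi(\xi/|\xi|)}$, where $\chi\ge0$ is smooth and even, vanishes near $\pm\nu$, and is positive at $\xi'$. For real $\lambda\geq0$, $N(\xi',\lambda)$ is real, and it tends to $+\infty$ as $\lambda\to\infty$. On the other hand $N(\xi',0)=1-c\beta$ with $c>0$. For large $\beta$, $N(\xi',\cdot)$ therefore has a positive zero. Every bounded $C^1$-domain has a boundary point with normal $\nu$. So the Neumann problem for this real positive symbol fails to have maximal regularity in every domain covered by Theorem~\ref{thm:main}.
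\end{example}

\begin{rem}\label{rem:half}
For $(-\Delta)^a$ with $a>\frac12$, formula \eqref{1.3} gives
\[
N(\xi',0)=|\xi'|,\qquad N(0,\lambda)=\frac{\lambda^{1/2a}}{a\sin(\pi/2a)}.
\]
Now let $a\le\frac12$, $\xi'=0$ and $\lambda>0$. Then
\[
Y\big(\log m_+(0,-iY,\lambda)-a\log Y\big)=\frac1\pi\int_0^\infty\frac{Y^2}{Y^2+s^2}\log(1+\lambda s^{-2a})\,ds\to\infty .
\]
Hence the null solution $x_n^{1-a}\mathcal F^{-1}(m_+^{-1})$ has no finite derivative at $x_n=0$. The condition \eqref{1.2} then has no meaning when $b\cdot\nu\ne0$.
\end{rem}

\section{Application to a nonlinear evolution problem}

We assume the hypotheses of Theorem~\ref{thm:FBP}. We take $p=q$ and $\theta=\frac1q$, so that there are no weights and $\sigma>1$, and we use real-valued functions. The condition on $q$ gives the embeddings
\[
\bE(I)\subset C(\ol I;C^1(\ol\Omega)),\qquad\bF^{\sigma-1}(I)\subset C(\ol I\times\partial\Omega).
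\]
The second space is a Slobodeckij space with both orders below $1$. Composition with a smooth function is therefore a smooth map on it.

Extend $d$ to a smooth signed defining function on $\rn$ that is constant near infinity. Fix $\sn\in C_0^\infty(\rn;\rn)$ with $\sn=-\nu/(ah)$ on $\partial\Omega$. Theorem~\ref{thm:main}~$1^\circ$ provides a causal right inverse of $\gamma_0\colon{}_0\bE(0,1)\to{}_0\bF^\sigma(0,1)$. Let $E$ be this right inverse followed by a spatial extension operator to $\rn$. Take $\chi\in C_0^\infty(\rn)$ with integral $1$ and small support, and put
\[
Sw(x)=\int w(x+d(x)z)\chi(z)\,dz.
\]
The maps $x\mapsto x+d(x)z$ are diffeomorphisms that fix $\partial\Omega$. So $S$ is bounded on every $H^s_q(\rn)$ and preserves the trace on $\partial\Omega$. For $\psi\in{}_0\bF^\sigma$ set
\begin{equation}\label{hanzawa}
\phi=SE\psi,\qquad\Phi(t,x)=x+\phi(t,x)\sn(x).
\end{equation}

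\begin{defn}\label{def:strong}
A \emph{strong solution} of \eqref{FBP} on $(0,T)$ is a pair $(\psi,V)\in{}_0\bF^\sigma(0,T)\times\bE(0,T)$ with $\gamma_0V=0$ and the following properties. Each $\Phi(t,\cdot)$ is a $C^1$-diffeomorphism of $\rn$, and
\[
\Omega(t)=\Phi(t,\Omega),\qquad u=(e^+d^{a-1}V)\circ\Phi^{-1}
\]
satisfy \eqref{FBP}, with the first equation holding almost everywhere.
\end{defn}

The free boundary is then $\{x+\psi(t,x)\sn(x)\mid x\in\partial\Omega\}$. It is too rough for Lemma~\ref{lem:coord}, and the next lemma serves instead. For a function $g$ on $\rn$ and $x\in\Omega$, put
\[
\mathcal Dg(x)=\int_{\rn}|g(x+z)-g(x)|\,\min\{1,d(x)/|z|\}^{1-a}\,|z|^{1-2a-n}\,dz .
\]

\begin{lem}\label{lem:D}
If $g=D(\sn Sw)$, then $\|\mathcal Dg\|_{L_q(\Omega)}\le C\|w\|_{H^{2a}_q(\rn)}$.
\end{lem}

\begin{proof}
The map $w\mapsto\nabla g$ is bounded from $H^2_q$ to $L_q$. Letting one derivative fall on $\chi$, we see that $w\mapsto|d|\nabla g$ is bounded from $H^1_q$ to $L_q$. By complex interpolation, $\||d|^{2-2a}\nabla g\|_{L_q}\le C\|w\|_{H_q^{2a}}$. For small $c>0$, the mean value theorem bounds the part of $\mathcal Dg(x)$ with $|z|\le c\,d(x)$ by $CM(|d|^{2-2a}\nabla g)(x)$.

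For the other part let $g^*=M(\ang D^{2a-1}g)$, so that $\|g^*\|_{L_q}\le C\|w\|_{H^{2a}_q}$. The Bessel kernel estimates give $|g(x+z)-g(x)|\le C|z|^{2a-1}(g^*(x)+g^*(x+z))$ almost everywhere. So this part is at most
\[
C\int_{|z|>c\,d(x)}(g^*(x)+g^*(x+z))\,d(x)^{1-a}|z|^{a-1-n}\,dz\le CMg^*(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FBP}]
\emph{Step 1 (One unknown).} The function $\mathsf k=d^{1-a}\sn\cdot\nabla u_0=\sn\cdot(ah\nabla d+d\nabla h)$ is smooth on $\ol\Omega$ and equals $-1$ on $\partial\Omega$. For $W\in{}_0\bE$ put
\[
\psi=\gamma_0W,\qquad V=dh+W+\mathsf k\phi,\qquad v=e^+d^{a-1}V,
\]
with $\phi$ and $\Phi$ as in \eqref{hanzawa}. This is a bijection between such $W$ and the pairs $(\psi,V)\in{}_0\bF^\sigma\times\bE$ with $\gamma_0V=0$ and $V(0)=dh$.

Let $u=v\circ\Phi^{-1}$, $P_\Phi v=(Pu)\circ\Phi$ and $\tilde\nu=D\Phi^{-T}\nu$. As $y$ approaches a point of $\partial\Omega$, we have $V(y)=d(y)\partial_\nu V+o(d)$ and $\dist(\Phi(y),\partial\Omega(t))=d(y)/|\tilde\nu|+o(d)$. Hence \eqref{FBP} is equivalent to $\cF(W)=0$, where $\cF=(\cF_1,\cF_2)$ is given by
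\begin{align*}
\cF_1(W)&=\partial_tV-\partial_t\Phi\cdot D\Phi^{-T}\big(d^{1-a}\nabla v\big)+d^{1-a}\big(P_\Phi v-f\circ\Phi\big),\\
\cF_2(W)&=|\tilde\nu|^a\,\partial_\nu V-G(\Phi,\tilde\nu/|\tilde\nu|)\quad\text{on }\partial\Omega .
\end{align*}
The restriction of $\cF(W)$ to $(0,t)$ depends only on the restriction of $W$ to $(0,t)$.

\emph{Step 2 (Smoothness).} We claim that $\cF$ is a smooth map from a neighbourhood of $0$ in ${}_0\bE$ to $\bL\times{}_0\bF^{\sigma-1}$.

The component $\cF_2$ is a smooth function of $x$ and of the traces of $W,\nabla W,\phi,\nabla\phi$. It vanishes when these traces do, because $h=G(x,\nu)$ on $\partial\Omega$. This proves the claim for $\cF_2$.

Since $\gamma_0V=0$, we have $d^{1-a}|\nabla v|+d^{-a}|v|\le C\|V\|_{C^1}$. Together with $\partial_t\Phi\in\bL$, this settles all terms of $\cF_1$ except $d^{1-a}P_\Phi v$. It also gives
\begin{equation}\label{vdiff}
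d(x)^{1-a}|v(x)-v(x+z)|\le C\|V\|_{C^1}\,|z|\min\{1,d(x)/|z|\}^{1-a}.
\end{equation}
Let $K$ be the kernel of $P$. Put $H(z,A,A')=K(Az)\det A'$ and $A(x,z)=\int_0^1D\Phi(x+sz)\,ds$. The map $\Phi$ is smooth in $x$ inside $\Omega$, and a change of variables gives
\begin{multline*}
P_\Phi v(x)=\Op\big(\fp(D\Phi(x)^{-T}\xi)\big)v(x)\\
+\int(v(x)-v(x+z))\big[H(z,A(x,z),D\Phi(x+z))-H(z,D\Phi(x),D\Phi(x))\big]dz.
\end{multline*}
The symbol in the first term depends smoothly, in $\cS_0$, on $D\Phi\in L_\infty$. By Corollary~\ref{cor:omega}, $d^{1-a}$ times this term is a smooth function of $W$ with values in $\bL$.

For a vector field $\varphi$ let
\[
o_\varphi(x,z)=|D\varphi(x+z)-D\varphi(x)|+\int_0^1|D\varphi(x+sz)-D\varphi(x)|\,ds .
\]
By the mean value theorem, the $j$-th derivative of the bracket with respect to $\Phi$, in directions $\varphi_1,\dots,\varphi_j$ ($j\ge0$), is bounded by
\[
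C_j|z|^{-n-2a}\Big(o_\Phi\prod_i\|D\varphi_i\|_\infty+\sum_io_{\varphi_i}\prod_{l\ne i}\|D\varphi_l\|_\infty\Big).
\]
By \eqref{vdiff}, and the substitution $z\mapsto z/s$ in the term containing the $s$-integral,
\[
d(x)^{1-a}\int|v(x)-v(x+z)|\,o_\varphi(x,z)\,|z|^{-n-2a}\,dz\le C\|V\|_{C^1}\,\mathcal D(D\varphi)(x).
\]
For the fields $\varphi=\sn SE\psi$ occurring here, $\mathcal D(D\varphi)$ is bounded in $\bL$ by Lemma~\ref{lem:D}. The norms $\|V\|_{C^1}$ and $\|D\varphi\|_\infty$ are bounded uniformly in $t$. So the second term, which is linear in $V$, has bounded derivatives of all orders in $\Phi$. This proves the claim.

\emph{Step 3 (Linearization).} Let $u_s$ be the function associated with $sW$. In the sense of distributions,
\[
\partial_su_s|_{s=0}=e^+\big(d^{a-1}(W+\mathsf k\phi)-\phi\,\sn\cdot\nabla u_0\big)=e^+d^{a-1}W.
\]
Differentiating the identity $d^{a-1}\cF_1(sW)=((\partial_t+P)u_s-f)\circ\Phi$ gives
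\[
\cF_1'(0)W=(\partial_t+\cP)W+\phi\,d^{1-a}\,\sn\cdot\nabla(Pu_0-f).
\]
Here $r^+Pu_0\in C^\infty(\ol\Omega)$ by \cite{G15}, so the coefficient of $\phi$ is bounded.

On $\partial\Omega$ we have $\phi=W$. To first order in $W$, and modulo smooth multiples of $\phi$,
\[
\partial_\nu V=h+\partial_\nu W-\partial_\nu\phi,\qquad\tilde\nu=\nu+\frac{\nabla\phi}{ah},\qquad|\tilde\nu|^a=1+\frac{\partial_\nu\phi}h.
\]
The terms with $\partial_\nu\phi$ cancel in $\cF_2$, and $\tilde\nu/|\tilde\nu|$ involves only the tangential gradient of $\phi$. Thus
\[
\cF_2'(0)W=\gamma_0\big((\nu+b')\cdot\nabla W+b_0W\big),
\]
with $b'$ tangential and $b',b_0$ real and smooth.

By Corollary~\ref{cor:stable} and Theorem~\ref{thm:main}, the operator $\cF'(0)$ without the term containing $\phi$ has a causal inverse. The norm of this inverse on $(0,T_1)$ is bounded uniformly for $T_1\le1$. The omitted term is causal and has norm $O(T_1)$, by \eqref{short}. We fix $T_1$ so small that $\cF'(0)$ has a causal inverse on $(0,T_1)$. We then choose a ball $B_r\subset{}_0\bE(0,T_1)$ around $0$ on which
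\begin{equation}\label{close}
\|\cF'(0)^{-1}\cF'(W)-1\|\le\tfrac12 .
\end{equation}

\emph{Step 4 (Existence).} We have $\cF(0)=(F_0,0)$ with $F_0=d^{1-a}(Pu_0-f)\in\bL$. As $T\to0$, the pair $(1_{\{t>T\}}F_0,0)$ tends to $\cF(0)$. By the inverse function theorem, for small $T$ there is $W\in B_{r/2}$ with $\cF(W)=(1_{\{t>T\}}F_0,0)$. Its restriction to $(0,T)$ gives a strong solution.

\emph{Step 5 (Uniqueness).} Let $\tilde W$ give another strong solution on $(0,T)$. Let $t_0\in[0,T]$ be maximal with $\tilde W=W$ on $(0,t_0)$, and suppose $t_0<T$. The norm of $\tilde W-W$ in ${}_0\bE(0,t_0+\eps)$ tends to zero with $\eps$. For small $\eps$, the restriction of $\tilde W$ to $(0,t_0+\eps)$ therefore has an extension $W_1\in B_r$. Put
\[
\Lambda=\int_0^1\cF'(W+s(W_1-W))\,ds.
\]
By \eqref{close}, $\Lambda$ has a causal inverse. The function $\Lambda(W_1-W)=\cF(W_1)-\cF(W)$ vanishes on $(0,t_0+\eps)$. Hence $W_1=W$ on this interval, which contradicts the choice of $t_0$.
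\end{proof}

\end{document}
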